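\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{maincor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Vanpow}{\operatorname{Van}_{\mathrm{pow}}}
\newcommand{\down}{{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\la}{\lambda}
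\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Molien series, degrees and zeros of characters of $S_n$ and $A_n$]{Molien series, degrees and zeros of characters \\ of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannelli, Law and McDowell proved that the zeros of an irreducible character of a symmetric group on a Sylow $p$-subgroup determine the $p$-part of its degree, the defect of its block and its height. They proved the same for alternating groups, with two possibilities remaining when $p=2$. We give a single short proof for both families and all primes. The construction of non-zero character values is replaced by the evaluation of a Molien series, and the ambiguity at $p=2$ appears as the index of $A_n$ in $S_n$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of an irreducible character carry arithmetic information about its degree; see \cite{DPS} for a survey. For a character $\chi$ of a finite group, write $\Van(\chi)$ for the set of elements on which $\chi$ vanishes, and $\Vanpow(\chi)$ for the subset of those of prime power order. Malle, Navarro and Olsson \cite{MNO} showed that $\Vanpow(\chi)$ is non-empty if $\chi$ is irreducible and non-linear. For the symmetric group $S_n$, Belonogov \cite{Belonogov} recovered $\chi$ from $\Van(\chi)$ up to a linear factor, and Morotti \cite{Morotti} detected the divisibility of $\chi(1)$ by a prime $p$ from vanishing on a single class of $p$-elements.

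Navarro predicted that $\Vanpow(\chi)$ determines $\chi(1)$ for $\chi\in\Irr(S_n)$. This was confirmed by Giannelli, Law and McDowell \cite{GLM}, who worked one prime at a time and also treated blocks, heights and alternating groups. Zhang \cite{Zhang} has since compared vanishing sets and degrees in nilpotent groups, by a different method.

The purpose of this note is to give a simpler proof of the main results of \cite{GLM}. The original proof exhibits elements on which a character is non-zero, and so has to exclude cancellation in the Murnaghan--Nakayama rule. This is delicate for $A_n$ when $p=2$. We use that rule only to see that values \emph{are} zero. The existence of enough non-zero values then follows from the fact that inner products of characters are integers.

Our formulas use the following statistic. For $g\in S_n$ and $e\in\N$, let $c_e(g)$ be the number of cycles of $g$ of length divisible by $e$. Fixed points count as cycles of length $1$, so $c_1(g)$ is the total number of cycles. For a character $\psi$ of a $p$-subgroup $H$ of $S_n$, put
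\begin{equation}\label{eq:def}
m_i(\psi)=\max\{\,c_{p^i}(g)\mid g\in H\setminus\Van(\psi)\,\}\quad(i\ge1),
\qquad M(\psi)=\sum_{i\ge1}m_i(\psi).
\end{equation}
The maximum exists because $\psi(1)\neq0$, and it is zero when $p^i>n$. These numbers are read directly from $\Van(\psi)$, and for characters $\psi,\psi'$ of $H$ it is clear that
\begin{equation}\label{eq:monotone}
\Van(\psi)\subseteq\Van(\psi')\quad\Longrightarrow\quad M(\psi)\ge M(\psi').
\end{equation}

The results below are those of \cite{GLM} and keep the labels they have there, with the explicit formulas expressed through \eqref{eq:def}. Throughout, $n\in\N$ and $p$ is a prime. We write $\nu_p$ for the $p$-adic valuation, $k_p=p^{\nu_p(k)}$ for the $p$-part of $k$, and $h_p$ for the $p$-height.

\subsection{Results for symmetric groups \texorpdfstring{$S_n$}{Sn}}

\begin{mainthm}{S1}\label{S1}
Let $P\in\Syl_p(S_n)$ have order $p^a$ and let $\chi\in\Irr(S_n)$. Put $m_1=m_1(\chi\down_P)$ and $M=M(\chi\down_P)$. Then
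\begin{enumerate}[(i)]
\item $\nu_p(\chi(1))=a-M$;
\item the $p$-block of $\chi$ has defect $\nu_p((pm_1)!)$;
\item $h_p(\chi)=\nu_p((pm_1)!)-M$.
\end{enumerate}
Thus all three numbers are explicit functions of $\Van(\chi\down_P)$.
\end{mainthm}

There are three comparison statements, in which $\chi,\psi\in\Irr(S_n)$. In each, equality of the vanishing sets gives equality in the conclusion, by symmetry.

\begin{mainthm}{S2}\label{S2}
For $P\in\Syl_p(S_n)$, the inclusion $\Van(\chi\down_P)\subseteq\Van(\psi\down_P)$ implies $\chi(1)_p\le\psi(1)_p$.
\end{mainthm}

\begin{maincor}{S3}\label{S3}
The inclusion $\Vanpow(\chi)\subseteq\Vanpow(\psi)$ implies that $\chi(1)$ divides $\psi(1)$.
\end{maincor}

\begin{maincor}{S4}\label{S4}
For $\chi$ and $\psi$ in the same $p$-block, with defect group $D$, the inclusion $\Van(\chi\down_D)\subseteq\Van(\psi\down_D)$ implies $h_p(\chi)\le h_p(\psi)$.
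\end{maincor}

\subsection{Results for alternating groups \texorpdfstring{$A_n$}{An}}

Let $\delta=\nu_p(2)$, so that $\delta=1$ for $p=2$ and $\delta=0$ otherwise. For an integer $w\ge0$ put
\[ d_A(w)=\max\{\nu_p((pw)!)-\delta,\ 0\}. \]

\begin{mainthm}{A1}\label{A1}
Let $Q\in\Syl_p(A_n)$ have order $p^b$ and let $\eta\in\Irr(A_n)$. Put $m_1=m_1(\eta\down_Q)$ and $M=M(\eta\down_Q)$. Then
\begin{enumerate}[(i)]
\item $\nu_p(\eta(1))$ is $b-M$ or $b-M+\delta$;
\item the $p$-block of $\eta$ has defect $d_A(m_1)$ or $d_A(m_1)+\delta$;
\item $h_p(\eta)$ is $d_A(m_1)-M$ or $d_A(m_1)-M+\delta$.
\end{enumerate}
Thus $\Van(\eta\down_Q)$ gives each number exactly for odd $p$, and leaves two explicit candidates for $p=2$.
\end{mainthm}

In the corresponding comparison statements, $\eta,\theta\in\Irr(A_n)$.

\begin{mainthm}{A2}\label{A2}
For $Q\in\Syl_p(A_n)$, the inclusion $\Van(\eta\down_Q)\subseteq\Van(\theta\down_Q)$ implies $\eta(1)_p\le p^\delta\,\theta(1)_p$.
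\end{mainthm}

\begin{maincor}{A3}\label{A3}
The inclusion $\Vanpow(\eta)\subseteq\Vanpow(\theta)$ implies that $\eta(1)$ divides $2\theta(1)$.
\end{maincor}

\begin{maincor}{A4}\label{A4}
For $\eta$ and $\theta$ in the same $p$-block, with defect group $D$, the inclusion $\Van(\eta\down_D)\subseteq\Van(\theta\down_D)$ implies $h_p(\eta)\le h_p(\theta)+\delta$.
\end{maincor}

When the vanishing sets are equal, symmetry shows respectively that the valuations of the degrees differ by at most $\delta$, that $\eta(1)/\theta(1)\in\{\frac12,1,2\}$, and that the heights differ by at most $\delta$.

\subsection{Reduction to defect groups}\label{sec:reduction}

Let $G$ be $S_n$ or $A_n$, let $P\in\Syl_p(G)$, and let $B$ be a $p$-block of $G$ with defect group $D$. By a theorem of Brauer \cite[Corollary~5.9]{Navarro}, a $p$-element on which some $\chi\in\Irr(B)$ is non-zero is $G$-conjugate to an element of $D$. Hence
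\begin{equation}\label{eq:defectgroup}
m_i(\chi\down_D)=m_i(\chi\down_P)\qquad\text{for all } i\ge1 \text{ and } \chi\in\Irr(B).
\end{equation}
As in \cite{GLM}, it is therefore enough in Theorems~\ref{S1} and~\ref{A1} to know the zeros on a defect group.

\subsection{What is new and what is borrowed}

The new step is Lemma~\ref{lem:molien}: for \emph{every} character $\psi$ of \emph{every} $p$-subgroup $H$ of $S_n$, the order of $H$ divides $\psi(1)p^{M(\psi)}$. We know of no earlier statement of this, but its ingredients are classical. It rests on Molien's formula \cite[\S2]{StanleyInv}, and the use of the poles of such series to study group orders and eigenvalue multiplicities is familiar from the theory of reflection groups \cite{Springer}. It is also similar in spirit to Blichfeldt's divisibility theorem and to Schur's proof of Minkowski's bound, for which see \cite{Sambale,Serre}. The opposite inequality comes from Lemma~\ref{lem:vanishing}, which is known (see \cite[Exercise~7.60]{EC2}) and which we reprove. The plan of recovering the prime power weights of the labelling partition, and reading the three invariants from them, is that of \cite{GLM}.

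For $S_n$ the proof in \cite{GLM} is already short. There, Lemma~\ref{lem:molien} takes the place of the uniqueness of the $e$-core and of the theorem that all ways of reaching it have the same sign. The larger saving is for $A_n$, which now needs no separate non-vanishing argument. We do without the enumeration of paths through $2^l$-quotients and the parity argument of \cite[Proposition~4.2]{GLM}, and without the case analysis of \cite[Lemma~4.6 and Theorem~4.7]{GLM}. The price is that we do not exhibit the non-zero values found in those auxiliary results, which are not needed for the statements above.

\section{Background on combinatorics and characters}

Our references for this section are \cite{JK} and \cite{OlssonBook}.

\subsection{Partitions and characters}\label{sec:characters}

Let $\chi^\la$ denote the irreducible character of $S_n$ labelled by the partition $\la$ of $n$, and let $\la'$ be the conjugate partition. Suppose that $n\ge2$ and that $\eta\in\Irr(A_n)$ is a constituent of $\chi^\la\down_{A_n}$. We use the following classical results of Frobenius \cite[\S2.5, in particular Theorem~2.5.13]{JK}. If $\la\ne\la'$, then $\eta=\chi^\la\down_{A_n}$. If $\la=\la'$, then $\eta(1)=\frac12\chi^\la(1)$, and $\eta(g)=\frac12\chi^\la(g)$ for every $g\in A_n$ whose cycle type is not the list of diagonal hook lengths of $\la$.

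\subsection{Hooks and weights}

The \emph{$e$-weight} $\bw_e(\la)$ is the number of hooks of $\la$ of length divisible by $e$. The hook length formula \cite[Theorem~2.3.21]{JK} says that $n!/\chi^\la(1)$ is the product of the hook lengths of $\la$. Taking valuations gives
\begin{equation}\label{eq:hook}
\nu_p(\chi^\la(1))=\nu_p(n!)-W(\la),\qquad\text{where } W(\la)=\sum_{i\ge1}\bw_{p^i}(\la).
\end{equation}

Hook removal is conveniently described by $\beta$-sets \cite[\S1]{OlssonBook}. If $\la$ has at most $z$ parts, it is encoded by the set $X=\{\la_j+z-j\mid 1\le j\le z\}$. The hooks of $\la$ correspond bijectively to the pairs of integers $x>y\ge0$ with $x\in X$ and $y\notin X$. The hook corresponding to $(x,y)$ has length $x-y$, and removing it replaces $x$ by $y$ in $X$.

\subsection{Blocks and defects}\label{sec:blocks}

A $p$-block of a finite group $G$ has \emph{defect} $d$ if its defect groups have order $p^d$. The height of an irreducible character $\chi$ in such a block is
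\begin{equation}\label{eq:height}
h_p(\chi)=\nu_p(\chi(1))-\nu_p(|G|)+d.
\end{equation}
Put $w=\bw_p(\la)$. A Sylow $p$-subgroup $D$ of the natural subgroup $S_{pw}\le S_n$ is a defect group of the block of $\chi^\la$ \cite[6.2.45]{JK}, so this block has defect $\nu_p((pw)!)$. The block of a constituent of $\chi^\la\down_{A_n}$ has defect groups $S_n$-conjugate to $D\cap A_n$ (see \cite[Theorem~9.26]{Navarro} or \cite{OlssonBlocks}), so it has defect $d_A(w)$.

\subsection{The Murnaghan--Nakayama rule}

Let $g=\pi\rho\in S_n$, where $\rho$ is a cycle of length $\ell$ and $\pi$ permutes the other $n-\ell$ points. The Murnaghan--Nakayama rule \cite[2.4.7]{JK} gives $\chi^\la(g)=\sum_\mu\pm\chi^\mu(\pi)$, summed over the partitions $\mu$ obtained from $\la$ by removing a hook of length $\ell$. (The empty partition labels the trivial character of the trivial group.) The signs will play no part, since we need only the following consequence.

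\begin{lemma}\label{lem:vanishing}
If $\chi^\la(g)\ne0$, then $c_e(g)\le\bw_e(\la)$ for all $e\in\N$.
\end{lemma}

\begin{proof}
Let $X$ encode $\la$. Count the pairs $x>y\ge0$ with $x\in X$ and $y\equiv x\pmod e$, and discard those with $y\in X$. This gives
\[ \bw_e(\la)=\sum_{x\in X}\lfloor x/e\rfloor-\#\{(x,y)\in X^2\mid x>y,\ x\equiv y\ (\mathrm{mod}\ e)\}. \]
Removing a hook of length divisible by $e$ replaces an element of $X$ by a smaller one with the same residue. This lowers the sum and does not change the number of congruent pairs, so it lowers the $e$-weight.

Now use induction on $c_e(g)$, the case $c_e(g)=0$ being trivial. Write $g=\pi\rho$ as above with $e\mid\ell$. Some term $\chi^\mu(\pi)$ in the rule is non-zero, so $c_e(g)=c_e(\pi)+1\le\bw_e(\mu)+1\le\bw_e(\la)$.
\end{proof}

\section{Main results for the symmetric group}

We begin with a lower bound for the $p$-part of a degree. It involves neither partitions nor irreducibility.

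\begin{lemma}\label{lem:molien}
Let $\psi$ be a character of a $p$-subgroup $H$ of $S_n$. Then $|H|$ divides $\psi(1)\,p^{M(\psi)}$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the permutation character of $H$ on the monomials of degree $k$ in $n$ variables. A monomial is fixed by $g$ exactly when its exponents are constant on each cycle of $g$. Hence $\sum_{k\ge0}\pi_k(g)t^k=1/f_g(t)$, where $f_g(t)$ is the product of $1-t^\ell$ over the cycle lengths $\ell$ of $g$. It follows that the Molien series
\[ F(t)=\frac1{|H|}\sum_{g\in H}\frac{\psi(g)}{f_g(t)}=\sum_{k\ge0}[\psi,\pi_k]\,t^k \]
has integer coefficients.

For $i\ge1$ let $\Phi_{p^i}(t)=(1-t^{p^i})/(1-t^{p^{i-1}})\in\Z[t]$, and note that $\Phi_{p^i}(1)=p$. The cycle lengths of $g\in H$ are powers of $p$, so $f_g(t)=(1-t)^{c_1(g)}\prod_{i\ge1}\Phi_{p^i}(t)^{c_{p^i}(g)}$. Writing $m_i=m_i(\psi)$, we obtain
\begin{equation}\label{eq:cleared}
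F(t)\,(1-t)^n\prod_{i\ge1}\Phi_{p^i}(t)^{m_i}
=\frac1{|H|}\sum_{g\in H\setminus\Van(\psi)}\psi(g)\,(1-t)^{n-c_1(g)}\prod_{i\ge1}\Phi_{p^i}(t)^{m_i-c_{p^i}(g)}.
\end{equation}
The left side lies in $\Z[[t]]$, and the right side is a polynomial by the definition of $m_i$. So this polynomial lies in $\Z[t]$. Every $g\ne1$ has fewer than $n$ cycles, so only the identity contributes to its value at $t=1$. That value is $\psi(1)p^{M(\psi)}/|H|$, which is therefore an integer.
\end{proof}

Comparing this bound with the hook length formula identifies the weights.

\begin{theorem}\label{thm:sym}
Let $\la$ be a partition of $n$ and let $P\in\Syl_p(S_n)$. Then $m_i(\chi^\la\down_P)=\bw_{p^i}(\la)$ for all $i\ge1$.
\end{theorem}

\begin{proof}
Let $|P|=p^a$ and $M=M(\chi^\la\down_P)$. Lemma~\ref{lem:vanishing} gives $m_i(\chi^\la\down_P)\le\bw_{p^i}(\la)$ for each $i$, so $M\le W(\la)$. By Lemma~\ref{lem:molien} and \eqref{eq:hook},
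\[ a-M\ \le\ \nu_p(\chi^\la(1))\ =\ a-W(\la)\ \le\ a-M. \]
Thus $M=W(\la)$, which forces equality for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{S1}]
Let $\chi=\chi^\la$. By Theorem~\ref{thm:sym}, $M=W(\la)$ and $m_1=\bw_p(\la)$. Now (i) is \eqref{eq:hook}, (ii) is the formula for the defect in \S\ref{sec:blocks}, and (iii) follows from \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{S2} and Corollaries~\ref{S3} and~\ref{S4}]
Theorem~\ref{S2} follows from Theorem~\ref{S1}(i) and \eqref{eq:monotone}. Applying it to every prime gives Corollary~\ref{S3}. In Corollary~\ref{S4}, we have $M(\chi\down_P)\ge M(\psi\down_P)$ by \eqref{eq:monotone} and \eqref{eq:defectgroup}, so $\nu_p(\chi(1))\le\nu_p(\psi(1))$. The two characters share a block, so \eqref{eq:height} gives $h_p(\chi)\le h_p(\psi)$.
\end{proof}

\section{Main results for the alternating group}

We repeat the argument with a Sylow subgroup of $A_n$. Its order is smaller by a factor $p^\delta$, so the two ends of the chain of inequalities now differ by $\delta$. The case $n=1$ is trivial, and we assume $n\ge2$.

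\begin{theorem}\label{thm:alt}
Let $\eta\in\Irr(A_n)$ be a constituent of $\chi^\la\down_{A_n}$, and let $Q\in\Syl_p(A_n)$ have order $p^b$. Put $m_i=m_i(\eta\down_Q)$ and $M=M(\eta\down_Q)$. Then $m_i\le\bw_{p^i}(\la)$ for all $i\ge1$, and
\begin{equation}\label{eq:chain}
b-M\ \le\ \nu_p(\eta(1))\ \le\ \nu_p(\chi^\la(1))\ =\ b+\delta-W(\la)\ \le\ b+\delta-M.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\eta(g)\ne0$. By \S\ref{sec:characters}, either $\chi^\la(g)\ne0$, or the cycle lengths of $g$ are the diagonal hook lengths of $\la$. In both cases $c_e(g)\le\bw_e(\la)$ for all $e$: in the first by Lemma~\ref{lem:vanishing}, and in the second by the definition of $\bw_e$. This proves $m_i\le\bw_{p^i}(\la)$, and hence the last inequality in \eqref{eq:chain}. The first inequality is Lemma~\ref{lem:molien}, the second holds because $\eta(1)$ divides $\chi^\la(1)$, and the equality is \eqref{eq:hook}.
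\end{proof}

\begin{proof}[Proof of Theorem~\ref{A1}]
Keep the notation of Theorem~\ref{thm:alt}, and put
\[ \eps=\nu_p(\eta(1))-(b-M),\qquad \gamma=\bw_p(\la)-m_1. \]
Theorem~\ref{thm:alt} shows that $\eps\ge0$, that $0\le\gamma\le W(\la)-M$, and that $\eps+W(\la)-M\le\delta$. So $\eps$ and $\gamma$ are non-negative integers with
\begin{equation}\label{eq:slack}
\eps+\gamma\le\delta.
\end{equation}
This gives (i). By \S\ref{sec:blocks}, the block of $\eta$ has defect $d=d_A(m_1+\gamma)$ and $h_p(\eta)=d-M+\eps$. In view of \eqref{eq:slack}, both (ii) and (iii) follow once we know that
\[ 0\le d-d_A(m_1)\le\gamma. \]
This is clear if $\gamma=0$. Otherwise $\gamma=1$ and $p=2$. An even permutation has an even number of cycles of even length, so $m_1$ is even. If $m_1=0$, then $d-d_A(m_1)=d_A(1)-d_A(0)=0$. If $m_1>0$, then $d-d_A(m_1)=\nu_2\big((2m_1+1)(2m_1+2)\big)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A2} and Corollaries~\ref{A3} and~\ref{A4}]
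In Theorem~\ref{A2} we have $M(\eta\down_Q)\ge M(\theta\down_Q)$ by \eqref{eq:monotone}, so Theorem~\ref{A1}(i) gives
\[ \nu_p(\eta(1))\le b-M(\eta\down_Q)+\delta\le b-M(\theta\down_Q)+\delta\le\nu_p(\theta(1))+\delta. \]
Letting $p$ vary proves Corollary~\ref{A3}. Under the hypothesis of Corollary~\ref{A4} the same inequalities hold, by \eqref{eq:monotone} and \eqref{eq:defectgroup}, and we conclude by \eqref{eq:height}.
\end{proof}

\begin{remark}
We also recover the observation of \cite{GLM} that, for $p=2$, the zeros determine the defect whenever $n\not\equiv3\pmod4$. The number $n-2\bw_2(\la)$ is the size of the $2$-core of $\la$, so it is triangular, and it equals $n-2m_1$ or $n-2m_1-2$. Both candidates are triangular only when they are $3$ and $1$. In that case $n=2m_1+3\equiv3\pmod4$, as $m_1$ is even.
\end{remark}

\section{Examples of vanishing behaviour}

The examples below all have $p=2$. They are not used in the proofs.

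\begin{example}[The Molien series]
Let $\chi=\chi^{(2,2)}$ and let $P$ be a Sylow $2$-subgroup of $S_4$, of order $8$. Then $\chi$ takes the value $2$ on the identity and on the three double transpositions, and vanishes on the rest of $P$. So $m_1=2$ and $m_i=0$ for $i\ge2$, and the polynomial \eqref{eq:cleared} is
\[ \tfrac18\big(2(1+t)^2+6(1-t)^2\big)=1-t+t^2. \]
Its value at $t=1$ is $1=\chi(1)\cdot2^2/|P|$.
\end{example}

\begin{example}[Two possibilities for $A_n$]
The following pair is taken from \cite[\S5]{GLM}. The $2$-elements of $A_7$ have cycle types $(1^7)$, $(2^2,1^3)$ and $(4,2,1)$. On these, $\chi^{(6,1)}$ takes the values $6,2,0$ and $\chi^{(5,2)}$ takes the values $14,2,0$. Their restrictions to $A_7$ are irreducible and have the same zeros on $Q$, with $b=3$ and $m_1=M=2$. The $2$-weights are $2$ and $3$, so the defects are $2$ and $3$ and the heights are $0$ and $1$. Thus both options in Theorem~\ref{A1}(ii) and (iii) occur for one vanishing set. Pairs showing the same for (i) are given in \cite[\S5]{GLM}.
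\end{example}

\end{document}
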